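\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\dd}{{\rm d}}
\newcommand{\RR}{\mathbb{R}}\newcommand{\DD}{\mathbb{D}}
\newcommand{\Sp}{\mathbb{S}}\newcommand{\EE}{\mathbb{E}}
\newcommand{\MM}{\mathbb{M}}\newcommand{\WW}{\mathbb{W}}
\newcommand{\U}{\mathcal{U}}\newcommand{\V}{\mathcal{V}}
\newcommand{\Q}{\mathcal{Q}}\newcommand{\X}{\mathcal{X}}
\newcommand{\K}{\mathfrak{K}}\newcommand{\h}{\mathfrak{h}}
\newcommand{\bx}{{\bf x}}\newcommand{\by}{{\bf y}}\newcommand{\bu}{{\bf u}}
\newcommand{\bs}{{\bf s}}\newcommand{\bt}{{\bf t}}\newcommand{\bd}{{\bf d}}
\newcommand{\be}{{\bf e}}\newcommand{\bX}{{\bf X}}\newcommand{\bo}{{\bf 0}}
\newcommand{\bmu}{{\boldsymbol\mu}}\newcommand{\bal}{{\boldsymbol\alpha}}
\newcommand{\bth}{{\boldsymbol\theta}}
\newcommand{\tr}{\diamond}\newcommand{\diag}{\operatorname{diag}}
\newcommand{\head}[1]{\smallskip\noindent{\bf #1}\ }
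\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{Critical Drifts for the Self-decomposability of\\ Weak Variance Generalised Gamma Convolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A multivariate Brownian motion weakly subordinated by a Thorin subordinator is self-decomposable if it has no drift. Buchmann, Lu and Madan proved a converse under moment conditions on the Thorin measure. We replace these by a sharp condition. We then characterise the existence of self-decomposable processes with drift when the subordinator has an exponential moment, and the self-decomposability for all small drifts when the Thorin measure lives on finitely many rays. For a univariate subordinator, self-decomposability holds exactly when the drift lies in an ellipsoid, and we determine when its radius is zero or infinite. This settles the generalised hyperbolic and $CGMY$ cases.
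\end{abstract}

\section{Introduction}
A random vector $\bX$ is {\em self-decomposable} ($SD$) if, for each $0<b<1$, it has the law of $b\bX$ plus an independent remainder. Such laws are the stationary laws of L\'evy-driven Ornstein--Uhlenbeck processes \cite[Section~17]{Sa99}. Many multivariate models in finance are obtained by running a Brownian motion on a clock from Thorin's class of generalised gamma convolutions, and it is natural to ask which of them are $SD$.

On the line, the drift of the Brownian motion plays no role. Halgreen \cite{Ha79} proved this for Thorin clocks, and Sato \cite{Sa01} for all self-decomposable clocks. In higher dimensions, Takano \cite{Ta89} and Grigelionis \cite{Gr07} found that a drift can destroy self-decomposability. For counterexamples related to generalised hyperbolic laws, see Sapatinas and Shanbhag \cite{SS10} and the references there.

The most general result we know is due to Buchmann, Lu and Madan \cite{BLM20}. It concerns the class $WVGG^n$ of weak variance generalised gamma convolutions \cite{BLM19}. Zero drift is always sufficient for self-decomposability. For $n\ge2$ and an invertible covariance matrix, it is necessary under moment conditions on the Thorin measure $\U$, the main explicit one being
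\begin{equation}\label{old}
0<\int_{(0,\infty)^n}(1+\|\bu\|^{1/2})\Big(\frac{\|\bu\|^n}{u_1\cdots u_n}\Big)^{1/2}\U(\dd\bu)<\infty
\end{equation}
(see \cite[Theorem~3.2]{BLM20}). These authors also constructed an $SD$ process with nonzero drift. They asked for sharper conditions, able to decide the generalised hyperbolic and $CGMY$ processes.

We study the set of all drifts that give an $SD$ process, which we call {\em admissible}. First, we show that a nonzero admissible drift forces a condition (S) on the small jumps, whatever the Thorin measure. As a result, \eqref{old} can be replaced by
\[
\U((0,\infty)^n)>0,\qquad \int_{\|\bu\|\le y}\|\bu\|^{1/2}\,\U(\dd\bu)=o(\ln y),\quad y\to\infty,
\]
and here $o$ cannot be replaced by $O$. Second, if the subordinator has an exponential moment, the admissible drifts form a neighbourhood of the origin in a linear subspace, which we identify. Third, for a univariate subordinator they fill an ellipsoid. Its radius is always finite in dimensions $n\ge3$. It is positive if and only if (S) and a condition (L) on the large jumps both hold. The last criterion extends to finitely many rays, the setting of the factor models in \cite{LS10}.

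For example, every bivariate normal inverse Gaussian law is $SD$. An $n$-dimensional Student law with $f$ degrees of freedom stays $SD$ under some nonzero drift exactly when $f>n-1$, or $f=n-1$ and $n\ne3$.

Section~\ref{secnot} sets up the notation and the conditions (S) and (L). Section~\ref{secmain} states the main results. Section~\ref{secex} treats examples, answers a question from \cite[Remark~5.3]{BLM20}, and shows that the admissible set need not be star-shaped in general. The proofs are in Section~\ref{secpf}.

\section{Notation and Preliminary Results}\label{secnot}
\head{Notation.} Vectors are rows. We write $\DD$ and $\Sp$ for the closed unit ball and the unit sphere. For $B\subseteq\RR^n$, the sets $B_{**}$ and $B_{++}$ consist of the points of $B$ with all coordinates nonzero and positive, respectively. Put $\langle\bx,\by\rangle_\Sigma=\bx\Sigma\by'$ and $\|\bx\|_\Sigma^2=\langle\bx,\bx\rangle_\Sigma$, and let $|\Sigma|$ be the determinant. For $\bu\in[0,\infty)^n$, set $\bu\tr\bmu=(u_k\mu_k)_k$ and $\bu\tr\Sigma=((u_k\wedge u_l)\Sigma_{kl})_{kl}$. In estimates, $c,C$ are positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

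\head{Bessel functions.} Let $\K_\nu(z)=z^\nu K_\nu(z)$, where $K_\nu$ is the modified Bessel function of the second kind. Then (see \cite{Wa44})
\begin{equation}\label{besselint}
\int_0^\infty t^{-\nu-1}e^{-r^2/(2t)-b^2t/2}\,\dd t=2r^{-2\nu}\K_\nu(br),\qquad b,r>0.
\end{equation}
For a dimension $n\ge2$, we abbreviate
\[
p=\frac{n-1}2,\qquad \K=\K_{n/2},\qquad \phi(z)=-z\K'(z)=z^2\K_{n/2-1}(z).
\]

\head{Thorin measures.} A {\em Thorin measure} is a measure $\U$ on $[0,\infty)^n\setminus\{\bo\}$ that integrates $(1+\ln^-\|\bu\|)\wedge\|\bu\|^{-1}$. For a nonzero univariate Thorin measure $\U_0$, put
\[
k(t)=\int e^{-vt}\,\U_0(\dd v),\qquad \eta(t)=-tk'(t)/k(t),\qquad t>0.
\]
The associated subordinator has L\'evy density $k(t)/t$. If $\U$ is the image of $\U_0$ under $v\mapsto v\bal$ with $\|\bal\|=1$, we say that $\U$ lives on the {\em ray} $\bal$ and has {\em radial measure} $\U_0$.

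\head{Weak variance generalised gamma convolutions.} Let $\bd\in[0,\infty)^n$, $\bmu\in\RR^n$, let $\Sigma$ be a covariance matrix and $\U$ a Thorin measure. Following \cite{BLM19}, a L\'evy process is $\bX\sim WVGG^n(\bd,\bmu,\Sigma,\U)$ if its characteristic exponent is
\[
{\rm i}\langle\bd\tr\bmu,\bth\rangle-\tfrac12\|\bth\|^2_{\bd\tr\Sigma}
-\int\ln\Big(1+\frac{\frac12\|\bth\|^2_{\bu\tr\Sigma}-{\rm i}\langle\bu\tr\bmu,\bth\rangle}{\|\bu\|^2}\Big)\U(\dd\bu).
\]
Throughout, $\bal=\bu/\|\bu\|$ and $\alpha_{\min}=\min_k\alpha_k$. With $\mathcal N$ denoting the normal law, the L\'evy measure of $\bX$ is
\begin{equation}\label{levy}
\X=\int\!\!\int_0^\infty\mathcal N(t\,\bal\tr\bmu,\,t\,\bal\tr\Sigma)\,e^{-t\|\bu\|}\,\frac{\dd t}t\,\U(\dd\bu).
\end{equation}
We write $\bX\sim VGG^{n,1}(d,\bmu,\Sigma,\U_0)$ for a Brownian motion with drift $\bmu$ and covariance $\Sigma$, evaluated at an independent univariate subordinator with drift $d$ and Thorin measure $\U_0$. By \eqref{levy}, a Thorin measure on a ray $\bal$ gives the L\'evy measure of $VGG^{n,1}(0,\bal\tr\bmu,\bal\tr\Sigma,\U_0)$.

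\head{Self-decomposability.} The law of $\bX(1)$ is $SD$ if and only if $\X(bB)\le\X(B)$ for all $b>1$ and all Borel sets $B$ \cite[Section~15]{Sa99}. So $\bd$ is irrelevant, and we may define the set of admissible drifts
\[
\MM=\MM(\Sigma,\U)=\{\bmu\in\RR^n:\ WVGG^n(\bd,\bmu,\Sigma,\U)\text{ is }SD\}.
\]
It contains $\bo$ by \cite[Theorem~3.1]{BLM20}.

Suppose $|\Sigma|\ne0$, and split $\U$ according to the face $J=\{k:u_k>0\}$. The corresponding parts of $\X$ live on the disjoint cones $\{\bx:x_k\ne0\Leftrightarrow k\in J\}$. Hence $\bX$ is $SD$ if and only if each part is. Each part is the L\'evy measure of a $WVGG^{|J|}$ process, and those with $|J|=1$ are always $SD$ \cite{Ha79}. For invertible $\Sigma$, it therefore suffices to study the case
\begin{equation}\label{stand}
n\ge2,\qquad|\Sigma|\ne0,\qquad \U\text{ is nonzero and lives on }(0,\infty)^n.
\end{equation}

\head{The polar density.} Assume \eqref{stand}. For $\bx=r\bs$ with $r>0$ and $\bs\in\Sp_{**}$, define the following functions of $\bu$:
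\begin{gather*}
\rho=\|\bx\|_{(\bal\tr\Sigma)^{-1}},\qquad m=\|\bal\tr\bmu\|_{(\bal\tr\Sigma)^{-1}},\qquad E=\langle\bx,\bal\tr\bmu\rangle_{(\bal\tr\Sigma)^{-1}},\\
A=\rho\,(2\|\bu\|+m^2)^{1/2},\qquad A_0=\rho\,(2\|\bu\|)^{1/2}.
\end{gather*}
Note that $|E|\le\rho m$. Put $\Q_\bs(\dd\bu)=\|\bs\|^{-n}_{(\bal\tr\Sigma)^{-1}}|\bal\tr\Sigma|^{-1/2}\U(\dd\bu)$. By \eqref{besselint} and \eqref{levy}, $\X$ has Lebesgue density $2(2\pi)^{-n/2}r^{-n}H_\bs(r)$, where $H_\bs(r)=\int e^E\K(A)\,\dd\Q_\bs$, as in \cite[Theorem~2.2]{BLM20}. This density is continuous on $\RR^n_{**}$, and we may differentiate under the integral (see Subsection~\ref{subprel}). Hence $\bmu\in\MM$ if and only if
\begin{equation}\label{crit}
-r\,\partial_rH_\bs(r)=\int e^E\{\phi(A)-E\,\K(A)\}\,\dd\Q_\bs\ \ge\ 0\qquad\text{for all }\bx\in\RR^n_{**}.
\end{equation}
We shall compare this with the three integrals
\[
F(\bx)=\int\K(A_0)\,\dd\Q_\bs,\qquad N(\bx)=\int\phi(A_0)\,\dd\Q_\bs,\qquad L_\bmu(\bx)=\int E\,\K(A_0)\,\dd\Q_\bs .
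\]
The first two do not involve $\bmu$, and the third is linear in $\bmu$.

\head{The small-jump condition.} A nonzero measure $\V$ on $(0,\infty)$ satisfies (S) if
\begin{equation}\tag{S}
\liminf_{r\searrow0}\ \frac{\int\phi(r\sqrt v)\,\V(\dd v)}{r\int\K(r\sqrt v)\,\V(\dd v)}>0 .
\end{equation}
A Thorin measure $\U$ on $(0,\infty)^n$ satisfies (S) if the image of $w(\bu)\,\U(\dd\bu)$ under $\ell$ does, where
\[
\ell(\bu)=\frac{\|\bu\|}{\alpha_{\min}},\qquad w(\bu)=\Big(\frac{\alpha_{\min}^n}{\alpha_1\cdots\alpha_n}\Big)^{1/2}\in(0,1].
\]
This involves neither $\bmu$ nor $\Sigma$. If $\alpha_{\min}$ is bounded away from zero $\U$-a.e., it is equivalent to (S) for the image of $\U$ under the norm (see Lemma~\ref{lemcomp}).

\head{The large-jump condition.} For a nonzero univariate Thorin measure $\U_0$, put
\[
\h(r,m)=e^{mr}\int\K\big(r\sqrt{2v+m^2}\big)\,\U_0(\dd v),\qquad r>0,\ m\ge0 .
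\]
We say that $\U_0$ satisfies (L) if
\begin{equation}\tag{L}
\h(\cdot,m)\text{ is nonincreasing on some half-line }(r_0,\infty),\text{ for some }m>0 .
\end{equation}
The {\em critical drift} of $\U_0$ in dimension $n\ge2$ is
\[
m_n=\sup\{m\ge0:\ \h(\cdot,m)\text{ is nonincreasing on }(0,\infty)\}\in[0,\infty].
\]
The next result makes both conditions easy to check (see Subsection~\ref{subcheck} for a proof).

\begin{proposition}\label{propcheck}
Let $n\ge2$, and let $\U_0$ be a nonzero univariate Thorin measure.\\
(i) If $\liminf_{t\searrow0}t^{-1/2}\eta(t)>0$, then {\rm(S)} holds.\\
(ii) Condition {\rm(L)} holds if
\begin{equation}\label{Lexp}
\limsup_{t\to\infty}\ t\,\{p-\eta(t)\}<\infty .
\end{equation}
(iii) If {\rm(L)} holds, then $\liminf_{t\to\infty}\eta(t)\ge p$. If also $\limsup_{t\to\infty}\eta(t)<\infty$, then \eqref{Lexp} holds.
\end{proposition}

\section{Main Results}\label{secmain}
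\head{Necessary conditions.} Our first theorem applies to every Thorin measure (see Subsection~\ref{subnec} for a proof).

\begin{theorem}\label{thmnec}
Let $\bX\sim WVGG^n(\bd,\bmu,\Sigma,\U)$ satisfy \eqref{stand} and $\bmu\ne\bo$. Then each of the following statements implies the one before it:\\[1mm]
(i) $\bX$ is not $SD$;\\[1mm]
(ii) $\U$ does not satisfy {\rm(S)};\\[1mm]
(iii) $\displaystyle\liminf_{y\to\infty}\frac1{\ln y}\int_{\|\bu\|\le y}\|\bu\|^{1/2}\,\U(\dd\bu)=0$;\\[1mm]
(iv) $\U(\|\bu\|>y)=o(y^{-1/2})$ as $y\to\infty$.
\end{theorem}

Applying this on each face gives a complete characterisation under (iii).

\begin{corollary}
Let $|\Sigma|\ne0$, and let $\U$ be any Thorin measure satisfying Theorem~\ref{thmnec}(iii). Then $\bX$ is $SD$ if and only if $\bu\tr\bmu=\bo$ for $\U$-almost every $\bu$ off the coordinate axes.
\end{corollary}

\begin{remark}
Condition \eqref{old} implies (iv). The weakest moment condition in \cite[Theorem~3.2]{BLM20} requires $\int A\,\dd\Q_\bs<\infty$. By \eqref{compar} below, this gives $\int\ell^{1/2}w\,\dd\U<\infty$, and then (S) fails by dominated convergence. So Theorem~\ref{thmnec} covers conditions (iv)--(vii) of that theorem.

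Both (iii) and (iv) are sharp in every dimension. The radial measure $v^{-3/2}{\bf1}_{(1,\infty)}(v)\,\dd v$ has tail $2y^{-1/2}$, and the ratio in (iii) equals $1$. Here $\eta(t)\asymp t^{1/2}$ near zero and $\eta(t)\ge t$. So all small drifts are admissible, by Proposition~\ref{propcheck} and Theorem~\ref{thmrays} below.
\end{remark}

\head{Subordinators with an exponential moment.} The Thorin subordinator has an exponential moment exactly when $\U$ vanishes near the origin. In that case the answer is governed by the linear space
\[
\WW=\Big\{\bmu\in\RR^n:\ \sup_{\bx\in\RR^n_{**}}|L_\bmu(\bx)|/N(\bx)<\infty\Big\}
\]
(see Subsection~\ref{subexp} for a proof).

\begin{theorem}\label{thmexp}
Assume \eqref{stand}, and that $\U$ vanishes near the origin.\\
(i) For some $\varepsilon>0$, we have $\WW\cap\varepsilon\DD\subseteq\MM\subseteq\WW$. In particular, zero drift is necessary for self-decomposability if and only if $\WW=\{\bo\}$.\\
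(ii) $\WW=\RR^n$ if and only if $\sup_{\bx\in\RR^n_{**}}\|\bx\|F(\bx)/N(\bx)<\infty$.\\
(iii) Suppose that $\alpha_{\min}$ is bounded away from zero $\U$-a.e. Then $\WW=\RR^n$ if {\rm(S)} holds, and $\WW=\{\bo\}$ otherwise.
\end{theorem}

\head{Univariate subordinators.} Here we need no assumption on $\Sigma$ or on the Thorin measure (see Subsections~\ref{subuni} and~\ref{subrays} for a proof).

\begin{theorem}\label{thmuni}
Let $\bX\sim VGG^{n,1}(d,\bmu,\Sigma,\U_0)$ with $n\ge2$ and $\U_0\ne0$. Let $q$ be the dimension of the space spanned by $\bmu$ and the rows of $\Sigma$, and let $m=\inf\{\|\by\|:\by\Sigma^{1/2}=\bmu\}\in[0,\infty]$.\\
(i) $\bX$ is $SD$ if and only if $q\le1$, or $q\ge2$ and $m\le m_q$. For invertible $\Sigma$, the condition is $\|\bmu\|_{\Sigma^{-1}}\le m_n$.\\
(ii) $m_n=\infty$ if and only if $t\mapsto t^{p}k(t)$ is nonincreasing. Always $m_2\ge m_3\ge\cdots$ and $m_3<\infty$.\\
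(iii) $m_n>0$ if and only if $\U_0$ satisfies {\rm(S)} and {\rm(L)}.
\end{theorem}

The case $q\le1$ is known from \cite{Ha79}. The degenerate case $m=\infty$ is elementary, and is close to the mixtures studied in \cite{SS10}. The new point in (i) is that, for finite $m$, decreasing the drift preserves self-decomposability.

\head{Finitely many rays.} The next theorem gives an exact criterion in the setting of \cite[Theorem~3.2(vi)]{BLM20} (see Subsection~\ref{subrays} for a proof).

\begin{theorem}\label{thmrays}
Assume \eqref{stand}, and that $\U$ lives on finitely many distinct rays $\bal_j\in\Sp_{++}$, with nonzero radial measures $\U_j$. The following are equivalent:\\
(i) $\MM$ is a neighbourhood of the origin;\\
(ii) $\MM$ contains a vector with no zero coordinate;\\
(iii) $\sum_j\U_j$ satisfies {\rm(S)}, and every $\U_j$ satisfies {\rm(L)}.
\end{theorem}

\section{Examples}\label{secex}
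\head{One-factor models.} Let $\U$ be the sum of a measure on one ray $\bal$ and measures on the axes, with $\Sigma$ arbitrary. Apply Theorem~\ref{thmuni} to the common component, which has parameters $(\bal\tr\bmu,\bal\tr\Sigma)$. If $q\le1$, all components are $SD$. If $q\ge2$, the common component does not charge the axes, so $\bX$ is $SD$ if and only if $m\le m_q$. In particular, a weak variance alpha-gamma process \cite{BLM19} is $SD$ if and only if $\bmu=\bo$ or $q\le1$. This removes the invertibility assumption from \cite[Corollary~4.1]{BLM20}.

\head{Normal tempered stable processes.} Let $k(t)=t^{-\gamma}e^{-\beta t}$ with $0<\gamma<1$ and $\beta\ge0$. By \eqref{besselint},
\begin{equation}\label{nts}
\h(r,m)=r^{-2\gamma}e^{mr}\K_{n/2+\gamma}\big(r\sqrt{m^2+2\beta}\big).
\end{equation}
If $\gamma\ge p$, then $m_n=\infty$. If $\gamma<p$, differentiating \eqref{nts} gives
\[
m_n=\sigma\Big(\frac{2\beta}{1-\sigma^2}\Big)^{1/2},\qquad
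\sigma=\inf_{z>0}\Big\{\frac{2\gamma}z+\frac{K_{n/2+\gamma-1}(z)}{K_{n/2+\gamma}(z)}\Big\}.
\]
Here $0<\sigma<1$, because the braces blow up at zero and equal $1+(\gamma-p)/z+O(z^{-2})$ at infinity. The normal inverse Gaussian process is the case $\gamma=1/2$.

\head{$\boldsymbol{CGMY}$ processes.} The subordinator of Madan and Yor \cite{MY08} has $k(t)=c\,t^{-Y/2}e^{-GMt/2}\,\EE e^{-tZ}$ for a positive random variable $Z$, where $G,M>0$ and $0<Y<2$. Thus $\eta(t)\ge(Y+GMt)/2$, and $m_n>0$ for every $n$. Moreover, $m_n=\infty$ if and only if $n=2$ and $Y\ge1$.

\head{Generalised hyperbolic processes.} Let the subordinator at time $1$ have density proportional to $t^{\lambda-1}e^{-(\chi/t+\psi t)/2}$. Here $\chi>0$, and either $\psi>0$, or $\psi=0$ and $\lambda<0$. The case $\psi=0$ gives the skew Student law with $f=-2\lambda$ degrees of freedom.

\begin{corollary}
(i) If $\psi>0$, then $m_n>0$ for all $n\ge2$.\\
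(ii) If $\psi=0$, then $m_n>0$ if and only if $f>n-1$, or $f=n-1$ and $n\ne3$.\\
(iii) $m_n=\infty$ if and only if $n=2$ and $\lambda\le-1/2$.
\end{corollary}
\begin{proof}
Put $\nu=|\lambda|$. By \cite{Ha79,BS01},
\[
k(t)=e^{-\psi t/2}\Big\{\lambda^++\int_0^\infty e^{-vt}g(v)\,\dd v\Big\},\qquad
g(v)=\frac1{\pi^2v\,(J_\nu^2+Y_\nu^2)(\sqrt{2\chi v})}.
\]
Since $g(v)\sim cv^{-1/2}$ at infinity, $\eta(0+)=1/2$ and (S) holds. If $\psi>0$, then $\eta(t)\to\infty$, which gives (i).

Let $\psi=0$. Then $g(v)\sim cv^{\nu-1}$ at zero, so $\eta(t)\to\nu$. By Proposition~\ref{propcheck}, (L) is equivalent to \eqref{Lexp}, and only $\nu=p$ needs attention. For $n=2$, we have $g(v)=cv^{-1/2}$ and $\eta\equiv p$. For $n\ge4$, the series for $J_\nu$ and $Y_\nu$ give $g(v)=cv^{p-1}(1+O(v))$, so $\eta(t)=p+O(1/t)$. For $n=3$, they give $g(v)=c\{1-\chi v\ln(1/v)+O(v)\}$. Then $\eta(t)=1-\chi t^{-1}\ln t+O(1/t)$, and \eqref{Lexp} fails. This proves (ii).

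For (iii), we may take $n=2$. If $\lambda\le-1/2$, then $z(J_\nu^2+Y_\nu^2)(z)$ is nonincreasing \cite[Section~13.74]{Wa44}. So $v^{1/2}g(v)$ is nondecreasing, and $t^{1/2}k(t)$ is nonincreasing. Conversely, if $t^{1/2}k(t)$ is nonincreasing, then $G(y)=y^{1/2}\int_0^\infty e^{-yt}k(t)\,\dd t$ is nondecreasing. The integral is the derivative of the Laplace exponent. So, with $z=\sqrt{\chi(\psi+2y)}$,
\[
G(y)=y^{1/2}\,\frac{\chi K_{\lambda+1}(z)}{zK_\lambda(z)}=\sqrt{\chi/2}\,\Big\{1+\frac{2\lambda+1}{2z}+O(z^{-2})\Big\},\qquad y\to\infty.
\]
This forces $\lambda\le-1/2$.
\end{proof}

\head{Beta distributions of the second kind.} Let $\U_0(\dd v)=v^{a-1}(1+v)^{-a-b}\dd v$ with $a,b>0$. Then $m_n>0$ if and only if $b\le1/2$ and $a\ge p$. Indeed, Theorem~\ref{thmnec}(iv) applies for $b>1/2$. For $b\le1/2$, we have $\eta(t)\asymp t^b$ at zero and $\eta(t)=a+O(1/t)$ at infinity.

\head{The truncation problem.} The $SD$ process with drift in \cite[Proposition~4.1]{BLM20} is a one-factor model. Its common component has $\U_0(\dd v)=(av+b)^{-\gamma}{\bf1}_{(g,\infty)}(v)\,\dd v$ with $1/2\le\gamma\le1$. Whether one can take $g=0$ was left open, except for $n=2$ and $\gamma=1/2$. The answer is yes if and only if $n\le3$.

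Let $g=0$. Then $\eta(t)\to1$, so $m_n=0$ for $n\ge4$, whatever $a$ and $b$ are. For $n=3$, choose $2b=am^2$ as in \cite{BLM20}. Since $\K_{3/2}(z)=\sqrt{\pi/2}\,(1+z)e^{-z}$, the function $\h(r,m)$ is a constant multiple of
\[
\int_1^\infty(1+mry)e^{-mr(y-1)}y^{1-2\gamma}\,\dd y=1+(3-2\gamma)\int_1^\infty e^{-mr(y-1)}y^{1-2\gamma}\,\dd y .
\]
This decreases in $r$, so $m\le m_3\le m_2$.

\head{An admissible set that is not star-shaped.} In Theorems~\ref{thmexp}--\ref{thmrays}, if a drift with no zero coordinate is admissible, then so are its small multiples. This fails for general Thorin measures (see Subsection~\ref{subcex} for a proof).

\begin{proposition}\label{propcex}
Let $n=2$ and let $\Sigma$ be the identity. There is a Thorin measure, with $\alpha_{\min}$ bounded away from zero, such that $\bo$ is an isolated point of $\MM$ while $(b,b)\in\MM$ for all large $b$.
\end{proposition}

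\begin{remark}
Two cases remain without an exact criterion beyond \eqref{crit}, or are not treated. The first is that of Thorin measures that satisfy (S), charge every neighbourhood of the origin, and do not live on finitely many rays. Proposition~\ref{propcex} shows that there the existence of a nonzero admissible drift cannot be decided by looking at small drifts. The second is that of singular $\Sigma$, which we handle only for one-factor models.
\end{remark}

\section{Proofs}\label{secpf}
\subsection{Preliminary Estimates}\label{subprel}
We use standard facts on Bessel functions from \cite{Wa44}. As $z\to\infty$,
\begin{equation}\label{asym}
\K(z)=\sqrt{\pi/2}\,z^pe^{-z}\{1+O(1/z)\},\qquad \phi(z)/\K(z)=z-p+O(1/z).
\end{equation}
At the origin, $0<\K(0+)<\infty$, while $\phi(z)\asymp z^2$ for $n\ge3$ and $\phi(z)\asymp z^2\ln(1/z)$ for $n=2$. Hence $\phi(z)/z$ is bounded and vanishes at $0$, and
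\begin{equation}\label{ratio}
(z\wedge z^2)\K(z)\le C\phi(z),\qquad\phi(z)\le C\K(z/2),\qquad z>0.
\end{equation}
Both $\K$ and $\phi(z)/z^2$ are decreasing. Also $e^z\phi(z)$ is increasing, because $e^z\K_\nu(z)$ is a constant multiple of $\int_0^\infty e^{-y}\{y(z+y/2)\}^{\nu-1/2}\dd y$ for $\nu\ge0$. Therefore, for $z\le y\le\kappa z$,
\begin{equation}\label{doub}
e^{z-y}\phi(z)\le\phi(y)\le\kappa^2\phi(z),\qquad0\le\K(z)-\K(y)\le\kappa^2\phi(z).
\end{equation}

The next lemma is a uniform version of \cite[Theorem~2.1]{BLM20}. The idea of symmetrising the matrix $P$ comes from there.

\begin{lemma}\label{lemmat}
Let $|\Sigma|\ne0$. Uniformly in $\bal\in\Sp_{++}$ and $\bx,\bmu\in\RR^n$,
\[
\rho^2\asymp\sum_kx_k^2/\alpha_k,\qquad|\bal\tr\Sigma|\asymp\prod_k\alpha_k,\qquad m\le C\|\bmu\|,\qquad|E|\le C\|\bx\|\|\bmu\|,
\]
and $E\ge c\|\bmu\|^2$ when $\bx=\bmu$.
\end{lemma}
\begin{proof}
Let $\lambda_1,\lambda_2>0$ be the least and greatest eigenvalues of $\Sigma$. The matrix $(\alpha_k\wedge\alpha_l)$ is nonnegative definite. So Schur's product theorem gives $\lambda_1\diag(\bal)\le\bal\tr\Sigma\le\lambda_2\diag(\bal)$, and the first three claims follow.

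Next, $E=\bx P^{-1}\bmu'$, where $P_{kl}=\Sigma_{kl}\{1\wedge(\alpha_l/\alpha_k)\}$. We have
\[
P_{kl}+P_{lk}=\Sigma_{kl}\{1+e^{-|\ln\alpha_k-\ln\alpha_l|}\}.
\]
The kernel $e^{-|x-y|}$ is nonnegative definite, so Schur's theorem gives $\by P\by'\ge\lambda_1\|\by\|^2$ for all $\by$. Thus $P^{-1}$ is uniformly bounded, and so clearly is $P$. With $\by'=P^{-1}\bmu'$, we get $\bmu P^{-1}\bmu'=\by P\by'\ge\lambda_1\|\by\|^2\ge c\|\bmu\|^2$.
\end{proof}

Consequently, locally uniformly in $\bs\in\Sp_{**}$,
\begin{equation}\label{compar}
A_0\asymp r\ell^{1/2},\qquad\dd\Q_\bs/\dd\U\asymp w .
\end{equation}
If $\alpha_{\min}$ is bounded away from zero, this is uniform in $\bs\in\Sp$. We also have $\ell\ge\|\bu\|$ and
\begin{equation}\label{wbound}
w\le(\alpha_{\min}/\max_k\alpha_k)^{1/2}\le n^{1/4}\alpha_{\min}^{1/2}.
\end{equation}
Every Thorin measure integrates $\K(c\|\bu\|^{1/2})$. So \eqref{ratio}, \eqref{compar} and dominated convergence justify the continuity and differentiation used in \eqref{crit}.

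\begin{lemma}\label{lemcomp}
Let $\Q,\tilde\Q$ be nonzero measures with $\Q\asymp\tilde\Q$, and let $b\asymp\tilde b$ be positive functions. Assume that the integrals below are finite for all $r>0$. If
\[
r\int\K(rb)\,\dd\Q\Big/\int\phi(rb)\,\dd\Q
\]
is bounded as $r\searrow0$, then the same ratio for $(\tilde b,\tilde\Q)$ is bounded on each interval $(0,r_1]$. The bound depends on $(\tilde b,\tilde\Q)$ only through the comparison constants.
\end{lemma}
\begin{proof}
By continuity, the first ratio is bounded on each $(0,r_1]$. After multiplying $b$ by a constant, we may assume $\tilde b\le b\le\kappa\tilde b$. Then \eqref{doub} gives $\K(r\tilde b)\le\K(rb)+\kappa^2\phi(r\tilde b)$ and $\phi(rb)\le\kappa^2\phi(r\tilde b)$. Now integrate.
\end{proof}

In particular, if (S) holds and $\alpha_{\min}$ is bounded away from zero, then
\begin{equation}\label{FN}
\sup_{0<\|\bx\|\le r_1}\|\bx\|F(\bx)/N(\bx)<\infty\qquad\text{for every }r_1>0.
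\end{equation}

\subsection{Proof of Theorem~\ref{thmnec}}\label{subnec}
\head{(ii)$\boldsymbol\Rightarrow$(i).} Suppose that $\bX$ is $SD$. By Lemma~\ref{lemmat}, we can fix $\bs\in\Sp_{**}$ so close to $\bmu/\|\bmu\|$ that $cr\le E\le Cr$ for all $\bu$. Write $A=rb(\bu)$. Then \eqref{crit} gives
\begin{equation}\label{necineq}
r\int\K(rb)\,\dd\Q_\bs\le C\int\phi(rb)\,\dd\Q_\bs,\qquad0<r\le1 .
\end{equation}
Outside $\DD$ we have $b\asymp\ell^{1/2}$, since $m$ is bounded. On $\DD$, both $b$ and $\ell^{1/2}$ are at most $C\alpha_{\min}^{-1/2}$. They are $\Q_\bs$-integrable there, by \eqref{compar}, \eqref{wbound} and $\U(\DD)<\infty$.

Replace $b$ by $\ell^{1/2}$ on $\DD$. By dominated convergence, as $r\searrow0$, this changes $\int\phi(rb)\,\dd\Q_\bs$ by $o(r)$ and $\int\K(rb)\,\dd\Q_\bs$ by $o(1)$. The latter integral increases to a positive, possibly infinite, limit. So \eqref{necineq} persists for small $r$, with a larger constant. Now $b\asymp\ell^{1/2}$ everywhere, and Lemma~\ref{lemcomp} yields (S).

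\head{(iii)$\boldsymbol\Rightarrow$(ii).} Suppose that (S) holds. Then $\int\phi(r\ell^{1/2})w\,\dd\U\ge cr$ for $0<r\le1$. Divide by $r^2$ and integrate over $(\varepsilon,1)$. We have $\int_z^\infty\phi(y)y^{-2}\dd y\le Ce^{-z/2}$, and $w\ell^{1/2}\le C\|\bu\|^{1/2}$ by \eqref{wbound}. Hence
\[
c\ln(1/\varepsilon)\le\int w\ell^{1/2}e^{-\varepsilon\ell^{1/2}/2}\,\dd\U\le C\int\|\bu\|^{1/2}e^{-\varepsilon\|\bu\|^{1/2}/2}\,\U(\dd\bu).
\]
Take $\varepsilon=y^{-1/4}$ with $y>1$. On $\{\|\bu\|>y\}$, the last integrand is at most $\|\bu\|^{1/2}e^{-\|\bu\|^{1/4}/2}$, which is $\U$-integrable. Thus $\int_{\|\bu\|\le y}\|\bu\|^{1/2}\dd\U\ge c\ln y-C$, and (iii) fails.

\head{(iv)$\boldsymbol\Rightarrow$(iii).} Here $\U$ is finite. By Fubini's theorem, the integral in (iii) is at most $C+\frac12\int_1^yv^{-1/2}\U(\|\bu\|>v)\,\dd v=o(\ln y)$.\qed

\subsection{Proof of Theorem~\ref{thmexp}}\label{subexp}
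Put $\vartheta=m^2/(2\|\bu\|)$. As $\U$ vanishes near the origin, Lemma~\ref{lemmat} gives, $\U$-a.e.,
\begin{equation}\label{gap}
\vartheta\le C\|\bmu\|^2,\qquad A=A_0\sqrt{1+\vartheta},\qquad|E|\le A_0\sqrt\vartheta,\qquad A_0\ge c\|\bx\|.
\end{equation}

\head{(i).} Let $\bmu\in\MM$. If $\|\bx\|\ge1$, then \eqref{ratio} and \eqref{gap} give $|E|\K(A_0)\le C\phi(A_0)$, so $|L_\bmu(\bx)|\le CN(\bx)$. If $\|\bx\|\le1$, then $E$ is bounded. Using \eqref{doub}, the inequality $E\le Ee^E$, \eqref{crit} and \eqref{doub} again, we get
\[
L_\bmu(\bx)\le\int Ee^E\K(A)\,\dd\Q_\bs+CN(\bx)\le\int e^E\phi(A)\,\dd\Q_\bs+CN(\bx)\le CN(\bx).
\]
Since $L_\bmu$ is odd and $N$ is even, $\bmu\in\WW$.

For the other inclusion, let $\|\bmu\|$ be so small that $\vartheta\le1/16$. The constants in the next two displays depend only on $n$. By \eqref{doub} and \eqref{asym},
\begin{equation}\label{low}
e^E\phi(A)\ge e^{-A_0/2}\phi(A_0)\ge c_0\,\phi(2A_0).
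\end{equation}
We claim that
\begin{equation}\label{err}
|E|\,\big|e^E\K(A)-\K(2A_0)\big|\le C\sqrt\vartheta\,e^E\phi(A).
\end{equation}
For $A_0\ge1$, \eqref{ratio} gives $|E|\K(A)\le C\sqrt\vartheta\,\phi(A)$ and $|E|\K(2A_0)\le C\sqrt\vartheta\,\phi(2A_0)$, and we apply \eqref{low}. For $A_0\le1$, we have $|e^E-1|\le CA_0$ and $0\le\K(A)-\K(2A_0)\le4\phi(A)$. So the left side of \eqref{err} is at most $C\sqrt\vartheta\{A_0^2+\phi(A)\}\le C\sqrt\vartheta\,\phi(A)$, while $e^E\ge e^{-1/4}$. This proves the claim.

For small $\|\bmu\|$, \eqref{low} and \eqref{err} give
\[
e^E\{\phi(A)-E\K(A)\}\ge\tfrac12c_0\,\phi(2A_0)-E\K(2A_0).
\]
So the integral in \eqref{crit} is at least $\frac12\{c_0N(2\bx)-L_\bmu(2\bx)\}$. Expanding in a basis of $\WW$ shows that $|L_\bmu|\le C\|\bmu\|N$ for $\bmu\in\WW$. Hence \eqref{crit} holds for all small $\bmu\in\WW$.

\head{(ii).} By Lemma~\ref{lemmat}, $|L_\bmu(\bx)|\le C\|\bmu\|\|\bx\|F(\bx)$, which gives one direction. If $\WW=\RR^n$, take $\bmu=\bx$ in the same lemma. This gives $c\|\bx\|^2F(\bx)\le L_\bx(\bx)\le C\|\bx\|N(\bx)$.

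\head{(iii).} If (S) fails, then $\MM=\{\bo\}$ by Theorem~\ref{thmnec}, so $\WW=\{\bo\}$ by (i). If (S) holds, then the supremum in (ii) is finite. This follows from \eqref{FN} for $\|\bx\|\le1$, and from \eqref{ratio} and \eqref{gap} for $\|\bx\|\ge1$.\qed

\subsection{Proof of Theorem~\ref{thmuni}(i) and (ii)}\label{subuni}
For a subordinator $R$ with $R_r>0$ when $r>0$, and a function $h\ge0$, define
\[
\Pi_Rh(r)=\EE\big[(r/R_r)^{n-1}h(R_r)\big].
\]

\begin{lemma}\label{lemPi}
If $h$ is nonincreasing, then so is $\Pi_Rh$. If $R_r\ge r$ for all $r$, the same holds with both functions restricted to any half-line $(r_0,\infty)$.
\end{lemma}
\begin{proof}
Let $r<r'$. We use the classical identity $\EE[R_r/r\mid R_{r'}]=R_{r'}/r'$. It follows from exchangeability of the increments when $r/r'$ is rational, and then by monotonicity. Since $h(R_r)\ge h(R_{r'})$ and $y\mapsto y^{1-n}$ is convex, Jensen's inequality gives
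\[
\Pi_Rh(r)\ge\EE\big[(R_r/r)^{1-n}h(R_{r'})\big]\ge\EE\big[(R_{r'}/r')^{1-n}h(R_{r'})\big]=\Pi_Rh(r').\qedhere
\]
\end{proof}

Let $S^m$ be the inverse Gaussian subordinator with Laplace exponent $\sqrt{m^2+2y}-m$. The density of $S^m_r$ is $r(2\pi t^3)^{-1/2}e^{-(r-mt)^2/(2t)}$. By \eqref{besselint}, with $\tilde k(t)=t^pk(t)$,
\begin{equation}\label{hrep}
\h(r,m)=\frac{r^ne^{mr}}2\int_0^\infty t^{-n/2-1}e^{-r^2/(2t)-m^2t/2}k(t)\,\dd t=\sqrt{\pi/2}\ \Pi_{S^m}\tilde k(r).
\end{equation}

\begin{lemma}\label{lemsub}
Let $0\le m'<m$. There is a subordinator $R$ such that $\h(\cdot,m')=\Pi_R\,\h(\cdot,m)$. It has unit drift and a finite L\'evy measure with positive density. If $m'>0$, then $\EE R_1=m/m'$.
\end{lemma}
\begin{proof}
Put $\delta^2=m^2-m'^2$ and $\Psi(y)=\sqrt{(y+m)^2-\delta^2}-m'$. Then $\Psi(0)=0$ and
\[
\Psi'(y)=1+\sum_{j\ge1}\binom{2j}j\frac{(\delta/2)^{2j}}{(y+m)^{2j}},\qquad y>0.
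\]
The series is the Laplace transform of a positive function, and $\Psi(y)-y\to m-m'$ as $y\to\infty$. So $\Psi$ is the Laplace exponent of a subordinator $R$ of the stated form. Take $R$ independent of $S^m$. Since $\Psi(\sqrt{m^2+2y}-m)=\sqrt{m'^2+2y}-m'$, the variable $S^m_{R_r}$ has the law of $S^{m'}_r$. Condition on $R_r$ in \eqref{hrep}, and write $r/S^m_{R_r}=(r/R_r)(R_r/S^m_{R_r})$.
\end{proof}

The function $\h(\cdot,0)$ is decreasing, and $\h$ is continuous in $m$. So Lemmas~\ref{lemPi} and~\ref{lemsub} show that, for finite $m$,
\begin{equation}\label{thresh}
\h(\cdot,m)\text{ is nonincreasing}\quad\Longleftrightarrow\quad m\le m_n .
\end{equation}

\head{The case $\boldsymbol{m_n=\infty}$.} If $\tilde k$ is nonincreasing, then $m_n=\infty$ by \eqref{hrep} and Lemma~\ref{lemPi}. Conversely, \eqref{asym} gives
\[
m^{-2p}\,\h(mt,m)\to\sqrt{\pi/2}\ \tilde k(t),\qquad m\to\infty .
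\]
Dominated convergence applies, because for $m\ge1$ the integrand is at most $C_t(1+2v)^{p/2}e^{-t(\sqrt{1+2v}-1)}$. So $m_n=\infty$ forces $\tilde k$ to be nonincreasing. For $n\ge3$, this would give $k(t)\ge k(1)/t$ on $(0,1)$, contradicting $\int_0^1k(t)\,\dd t<\infty$.

\head{(i).} If $q\le1$, then $\bX$ is a linear image of a $VGG^{1,1}$ process or of the subordinator, and so it is $SD$ \cite{Ha79}. Let $q\ge2$, and form $\h$ in dimension $q$.

If $m<\infty$, a linear isomorphism turns the Brownian motion into a standard one in $\RR^q$, with a drift $\by$ of length $m$. The polar density is then $e^{-r(m-\langle\bs,\by\rangle)}\h(r,m)$. It is nonincreasing for every $\bs$ exactly when $\h(\cdot,m)$ is. Now apply \eqref{thresh}.

If $m=\infty$, a linear isomorphism turns $\bX$ into $(T,{\bf W}(T))$. Here $T$ is the subordinator and ${\bf W}$ is a standard Brownian motion in $\RR^{q-1}$. The L\'evy density at $(rt,r\by)$, multiplied by $r^q$, is
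\[
c\,t^{-q}\,(rt)^{(q-1)/2}k(rt)\,e^{-r\|\by\|^2/(2t)}.
\]
This is nonincreasing in $r$ for all $(t,\by)$ exactly when $t^{(q-1)/2}k(t)$ is nonincreasing, that is, when $m_q=\infty$.

Finally, projecting onto a hyperplane that contains the drift preserves self-decomposability. This gives $m_n\ge m_{n+1}$ and completes (ii).\qed

\subsection{Proof of Proposition~\ref{propcheck}}\label{subcheck}
\head{(i).} We have $z^2e^{-z^2}\le C\phi(z)$ and $\K(z)\le C\{e^{-z^2}+\phi(z)\}$. Put $z=r\sqrt v$ and integrate. This gives $\eta(r^2)k(r^2)\le C\int\phi(r\sqrt v)\,\dd\U_0$, and then
\[
\int\K(r\sqrt v)\,\dd\U_0\le C\Big\{\frac1{\eta(r^2)}+1\Big\}\int\phi(r\sqrt v)\,\dd\U_0 .
\]
So (S) holds.

\head{(ii).} As $\eta\ge0$, there is $\beta>0$ with $\eta(t)\ge p-\beta/t$ for all $t>0$. Equivalently, $k/k_0$ is nonincreasing, where $k_0(t)=t^{-p}e^{-\beta/t}$. Define $\h_0$ by the integral in \eqref{hrep}, with $k_0$ in place of $k$. We have
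\[
-\partial_r\ln\h(r,m)=-n/r-m+r\langle1/t\rangle,
\]
where $\langle\cdot\rangle$ is the mean under the normalised integrand in \eqref{hrep}. Both $1/t$ and $k/k_0$ are nonincreasing. So Chebyshev's correlation inequality gives $\partial_r\ln\h\le\partial_r\ln\h_0$.

Put $\varrho=\sqrt{r^2+2\beta}$. By \eqref{besselint}, $\h_0=r^ne^{mr}\varrho^{1-2n}\K_{n-1/2}(m\varrho)$. This Bessel function is elementary, and
\[
\h_0(r,m)=c\,(r/\varrho)^ne^{-m(\varrho-r)}\Big\{1+\frac{n(n-1)}{2m\varrho}+\cdots\Big\},
\]
where the braces are a polynomial in $1/\varrho$. So $\h_0$ is analytic in $1/r$ near $1/r=0$, with linear coefficient $c\{n(n-1)/(2m)-m\beta\}$. For small $m>0$, this coefficient is positive. Then $\h_0$, and hence $\h$, is eventually decreasing in $r$.

\head{(iii).} If $\U_0$ vanishes near $0$, then $\eta(t)\ge ct$ and there is nothing to prove. Otherwise $k(t)\ge e^{-o(t)}$. Take $m$ as in (L), and put $r=mt$, $b=\sqrt{m^2+2v}$ and $y=r(b-m)$. By \eqref{asym}, uniformly in $v$,
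\[
-r\,\partial_r\h(r,m)=\sqrt{\pi/2}\,(mr)^p\int(b/m)^pe^{-y}\Big\{y-p+O\Big(\frac{1+y}t\Big)\Big\}\U_0(\dd v).
\]
Fix $0<\varepsilon<1/2$. Since $y=2mvt/(b+m)$, there is $v_0>0$ such that $(1-\varepsilon/2)vt\le y\le vt$ for $v\le v_0$. In this range, $|y-vt|\le C(vt)^2/t$ and $|(b/m)^p-1|\le C(vt)/t$. So the integrand equals
\[
(vt-p)e^{-vt}+O\big(t^{-1}(1+vt)^3e^{-(1-\varepsilon/2)vt}\big)=(vt-p)e^{-vt}+O\big(t^{-1}e^{-(1-\varepsilon)vt}\big).
\]
Over $v>v_0$, the integrals of the integrand and of $(vt-p)e^{-vt}$ are both $O(e^{-ct})=O(k(t)/t)$. Thus (L) implies, for large $t$,
\begin{equation}\label{deficit}
p-\eta(t)\le\frac{C_\varepsilon}t\,\frac{k((1-\varepsilon)t)}{k(t)}.
\end{equation}
If $\eta$ is bounded at infinity, then so is the last ratio, and \eqref{Lexp} follows.

In general, $\eta(t)/t$ is nonincreasing, because $k$ is log-convex. Suppose that $\eta(t_i)\le p-\delta$ for some $0<\delta<p$ and $t_i\to\infty$. For $\varepsilon$ small enough, $\eta\le p-\delta/2$ on $[t_i,t_i/(1-\varepsilon)]$. At $t=t_i/(1-\varepsilon)$, the ratio in \eqref{deficit} is then at most $(1-\varepsilon)^{-p}$. So $\delta/2\le C/t_i$, a contradiction.\qed

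\subsection{Proof of Theorems~\ref{thmrays} and~\ref{thmuni}(iii)}\label{subrays}
We first show that (L) tolerates exponentially small errors.

\begin{lemma}\label{lemgain}
Suppose that, for some $m,\varepsilon>0$, we have $\partial_r\h(r,m)\le Ce^{-\varepsilon r}$ for all large $r$. Then {\rm(L)} holds.
\end{lemma}
\begin{proof}
If $\U_0$ vanishes near $0$, apply Proposition~\ref{propcheck}(ii). Otherwise $\h(r,m)\ge e^{-o(r)}$ by \eqref{asym}. Put $g(r)=(C/\varepsilon)e^{-\varepsilon r}$, so that $h=\h(\cdot,m)+g$ is eventually nonincreasing. Take $R$ from Lemma~\ref{lemsub} with $m'=m/2$. Then $\EE R_1=2$ and $\h(\cdot,m/2)=\Pi_Rh-\Pi_Rg$.

Let $r$ be large, and let $r'=r+\delta$ with $0<\delta\le1/8$. Put $Y=R_r/r$, $Y'=R_{r'}/r'$ and $f(y)=y^{1-n}$. As in Lemma~\ref{lemPi},
\[
\Pi_Rh(r)-\Pi_Rh(r')\ge\EE\big[\{f(Y)-f(Y')-f'(Y')(Y-Y')\}\,h(R_{r'})\big],
\]
and the braces are nonnegative. The event $\{Y\le4,\ 1\le R_{r'}-R_r\le2\}$ has probability at least $c\delta$, by Markov's inequality and independence of the increments. On this event, $1\le Y,Y'\le5$ and
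\[
Y'-Y=(R_{r'}-R_r-\delta Y)/r'\ge1/(2r').
\]
Hence $\Pi_Rh(r)-\Pi_Rh(r')\ge c\,\delta\,r^{-2}h(4r+2)$.

On the other hand, the derivative of $y\mapsto(r/y)^{n-1}g(y)$ is $O(e^{-\varepsilon r})$ on $y\ge r$. This gives $\Pi_Rg(r)-\Pi_Rg(r')\le C\delta e^{-\varepsilon r}$. Since $h(4r+2)\ge e^{-o(r)}$, the function $\h(\cdot,m/2)$ is eventually nonincreasing.
\end{proof}

Let $\rho_j,E_j,m^{(j)}$ be the values of $\rho,E,m$ at $\bx=\bs$ and $\bal=\bal_j$, and let $\h_j$ belong to $\U_j$. There are $c_j(\bs)>0$ such that
\begin{equation}\label{raysum}
H_\bs(r)=\sum_jc_j(\bs)\,e^{-r(m^{(j)}\rho_j-E_j)}\,\h_j(r\rho_j,m^{(j)}).
\end{equation}
Here $m^{(j)}\rho_j\ge E_j$. For $\bmu\ne\bo$, equality holds exactly when $\bs$ is a positive multiple of $\bal_j\tr\bmu$. The implication (i)$\Rightarrow$(ii) of Theorem~\ref{thmrays} is clear.

\head{(ii)$\boldsymbol\Rightarrow$(iii).} Let $\bmu\in\MM\cap\RR^n_{**}$. Theorem~\ref{thmnec} gives (S). The vectors $\bal_j\tr\bmu$ lie in $\RR^n_{**}$ and have distinct directions. Fix $j$, and let $\bs$ be the direction of $\bal_j\tr\bmu$. By \eqref{asym}, each $\h_i$ and its $r$-derivative are $O(r^p)$ as $r\to\infty$. So the terms $i\ne j$ in \eqref{raysum} have exponentially small derivatives. As $\partial_rH_\bs\le0$, Lemma~\ref{lemgain} gives (L) for $\U_j$.

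\head{(iii)$\boldsymbol\Rightarrow$(i).} By (L) and Lemmas~\ref{lemPi} and~\ref{lemsub}, there are $m_0,r_0>0$ such that $\h_j(\cdot,m)$ is nonincreasing on $(r_0,\infty)$ for all $j$ and all $m\le m_0$. Since $\rho_j\asymp1$ and $m^{(j)}\le C\|\bmu\|$, \eqref{raysum} shows that \eqref{crit} holds for $r>r_1$ and all small $\bmu$. Here $r_1$ does not depend on $\bs$ or $\bmu$.

For $r\le r_1$ and $\|\bmu\|\le1$, we have $|E|\le Cr\|\bmu\|\le C$ and $0\le A-A_0\le\rho m\le C$. By \eqref{doub}, the integral in \eqref{crit} is at least $cN(\bx)-C\|\bmu\|\,\|\bx\|F(\bx)$. By \eqref{FN}, this is nonnegative for small $\bmu$. This proves Theorem~\ref{thmrays}.

For a single ray, Theorem~\ref{thmuni}(i) shows that $\MM$ is a neighbourhood of the origin if and only if $m_n>0$. Theorem~\ref{thmuni}(iii) follows.\qed

\subsection{Proof of Proposition~\ref{propcex}}\label{subcex}
Let $\Gamma\subseteq[0,\infty)^2$ be the closed cone of half-angle $\varepsilon<\pi/4$ around $\be=(1,1)$. Let $\U^\gamma$ be the Thorin measure of the stable subordinator with L\'evy measure ${\bf1}_\Gamma(\bt)\|\bt\|^{-2-\gamma}\dd\bt$. It is the uniform mixture, over the rays in $\Gamma$, of the measures with $k(t)=t^{-\gamma}$.

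We take $\U=\U^{1/2}+\U^{1/4}$. By \eqref{levy}, multiplying $\bX$ by $b>0$ replaces $\bmu$ by $\bmu/b$ and $\U^\gamma$ by $b^{2\gamma}\U^\gamma$. Omitting $\Sigma$ from the notation, we get
\begin{equation}\label{scal}
\bmu\in\MM(\U)\quad\Longleftrightarrow\quad\bmu/b\in\MM(b^{1/2}\U^{1/2}+\U^{1/4}).
\end{equation}

\head{Small drifts.} Suppose that $\bo$ is not isolated in $\MM(\U)$. Take $b=\|\bmu\|\to0$ in \eqref{scal}. The class $SD$ is closed under weak limits, so $\MM(\U^{1/4})$ contains a unit vector. If this happened for arbitrarily small $\varepsilon$, we could divide $\U^{1/4}$ by $2\varepsilon$ and pass to the limit again. We would get a nonzero admissible drift for a single ray with $\eta\equiv1/4<p$. This contradicts Theorem~\ref{thmuni} and Proposition~\ref{propcheck}(iii). So we can fix $\varepsilon$ for which $\bo$ is isolated.

\head{Large drifts.} Let $H^\gamma_\bs$ be the polar density for $\U^\gamma$ and $\bmu=\be$. By \eqref{scal}, it suffices to show that $b^{1/2}H_\bs^{1/2}+H_\bs^{1/4}$ is nonincreasing for all $\bs$ once $b$ is large.

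By \eqref{nts}, each ray contributes to $H_\bs^\gamma$ a multiple of $e^{E}r^{-2\gamma}\K_{1+\gamma}(\rho m)$, where $|E|\le\rho m\le Cr$. Hence $\partial_rH_\bs^{1/4}\le0$ for $r\le r_0$, uniformly in $\bs$. For $\gamma=1/2$, the contribution is a multiple of $e^{E-\rho m}(1+\rho m)/r$, so $\partial_rH_\bs^{1/2}<0$ everywhere. Both derivatives are continuous on $(0,\infty)\times\Sp$. By compactness, it remains to show that $\partial_rH_\bs^{1/4}\le0$ for all large $r$, uniformly in $\bs$.

Rescaling the time variables gives
\[
H_\bs^{1/4}(r)=c\,r^{3/4}\int_\Gamma e^{-r\Lambda}\,\frac{\dd\bt}{(t_1t_2)^{1/2}\|\bt\|^{9/4}},\qquad
\Lambda=\sum_{k=1}^2\frac{(s_k-t_k)^2}{2t_k}\ge\frac{\|\bs-\bt\|^2}{2\|\bt\|}.
\]
So $-r\,\partial_r\ln H_\bs^{1/4}=\langle r\Lambda\rangle-3/4$, where $\langle\cdot\rangle$ is the mean under the normalised integrand. Take any $r_i\to\infty$ and $\bs_i\to\bs$. If $r_i^{1/2}\operatorname{dist}(\bs_i,\Gamma)\to\infty$, then $\inf_\Gamma r_i\Lambda\to\infty$.

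Otherwise, pass to a subsequence along which this quantity is bounded, so that $\bs\in\Gamma$. Outside a fixed small neighbourhood of $\bs$, the integrals defining $\langle r_i\Lambda\rangle$ are exponentially small. Inside it, substitute $t_k=s_{i,k}+(s_{i,k}/r_i)^{1/2}z_k$. Then $r_i\Lambda\asymp\|{\bf z}\|^2$ and $r_i\Lambda\to\|{\bf z}\|^2/2$. Along a further subsequence, the domain of integration converges to a half-plane or to the whole plane.

By dominated convergence, $\langle r_i\Lambda\rangle$ tends to the mean of $\|{\bf Z}\|^2/2$, for a standard normal vector ${\bf Z}$ conditioned on that domain. Let $\varphi$ and $\Phi$ be the standard normal density and distribution function. For the whole plane the mean is $1$. For a half-plane it is, for some real $y$,
\[
1-\frac{y\,\varphi(y)}{2\Phi(y)}\ \ge\ 1-\varphi(1)\ >\ \frac34 .
\]
Hence $\langle r\Lambda\rangle>3/4$ for all large $r$, uniformly in $\bs$.\qed

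\end{document}
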